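\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\cs}{\diamond}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\Nq}{\mathsf{N}}
\newcommand{\Zq}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Cosmash associative varieties]{The pentagon equation and the classification of cosmash associative varieties of algebras}
\author{Claude}
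\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all varieties of algebras over an infinite field whose cosmash product is associative. We allow multilinear operations of any arity at least two, of which finitely many are binary. Up to term equivalence, these varieties form a chain: commutative associative algebras, and the subvarieties defined by \(x^q=0\) or by \(x^qy=0\), where \(q\) is \(1\) or a power of the prime characteristic. The same list describes the homogeneous varieties with this property over a finite field. This completes a partial classification of Reimaa, Van der Linden and Vienne, and replaces their computer calculation with a rigidity theorem for the pentagon equation.

Neither hypothesis can be dropped. There is a non-commutative example with infinitely many binary operations. Over a finite field, every finite division algebra generates a cosmash associative variety, and the condition implies no polynomial identity at all.
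\end{abstract}

\maketitle

\section*{Introduction}

Let \(X\) and \(Y\) be commutative associative algebras without unit over a field \(\K\). Their coproduct is \(X\oplus Y\oplus(X\otimes Y)\), and its last summand consists of the elements that vanish when either \(X\) or \(Y\) is set to zero. Such elements make sense in any variety of algebras. They form the \defn{cosmash product} \(X\cs Y\), from which the commutator of Higgins is obtained by taking images~\cite{Higgins,MM,HVdL}. There is a ternary version \(X\cs Y\cs Z\), with a comparison morphism
\[
  \Psi\colon (X\cs Y)\cs Z\to X\cs Y\cs Z .
\]
A variety is \defn{cosmash associative} when \(\Psi\) is always an isomorphism. Commutative associative algebras have this property, since both sides are \(X\otimes Y\otimes Z\). Associative algebras do not: for free generators, the product \(xzy\) lies outside the image of~\(\Psi\).

In this article we ask which varieties have the property.

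\subsection*{The classification problem}
The condition, in its dual form, is due to Carboni and Janelidze~\cite{CJ}, as is the example of commutative algebras. Reimaa, Van der Linden and Vienne~\cite{RVV} began the classification, for algebras with one bilinear multiplication. With the help of computer algebra they proved that a cosmash associative variety defined by \emph{homogeneous} identities consists of commutative associative algebras \cite[Theorem~8.14]{RVV}. If it is non-abelian and \emph{operadic}, that is, defined by multilinear identities, then it is the whole variety \(\CA\) of such algebras \cite[Theorem~9.2]{RVV}.

In characteristic zero all varieties are operadic. In prime characteristic they are not, and \cite[Section~10]{RVV} approaches the remaining case through examples. So it was left open which homogeneous subvarieties of \(\CA\) are cosmash associative, and whether commutativity and associativity are forced without homogeneity. Algebras with several operations are also outside the scope of those theorems. More recently the condition has been tested outside linear algebra, with a negative outcome, on a variety of Heyting semilattices~\cite{GGHVV}.

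\subsection*{The list}
Call \(q\) \defn{admissible} when \(q=1\), or when \(\K\) has characteristic \(p>0\) and \(q\) is a power of \(p\). For admissible \(q\), let \(\Nq_q\) and \(\Zq_q\) be the subvarieties of \(\CA\) in Table~\ref{Table}. Thus \(\Nq_1\) is the trivial variety, and \(\Zq_1\) consists of the vector spaces with zero multiplication. In characteristic \(p\) we have a chain
\[
  \Nq_1\subsetneq\Zq_1\subsetneq\Nq_p\subsetneq\Zq_p\subsetneq\Nq_{p^2}\subsetneq\Zq_{p^2}\subsetneq\cdots\subsetneq\CA .
\]
Our main result, Theorem~\ref{Main}, says that a homogeneous variety with finitely many binary operations, and any number of operations of higher arity, is cosmash associative if and only if it is term equivalent to \(\CA\), to some \(\Nq_q\) or to some \(\Zq_q\). Over an infinite field every variety is homogeneous.

\begin{table}
\begin{tabular}{ccc}
\toprule
variety & additional identity & \(X\cs Y\)\\
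\midrule
\(\CA\) & none & \(X\otimes Y\)\\
\(\Zq_q\) & \(x^qy=0\) & \((X/X^{[q]})\otimes(Y/Y^{[q]})\)\\
\(\Nq_q\) & \(x^q=0\) & \(X\otimes Y\)\\
\bottomrule
\end{tabular}
\bigskip
\caption{The varieties in the classification. Here \(q\) is admissible and \(X^{[q]}\) is the span of the \(q\)-th powers in \(X\).}\label{Table}
\end{table}

\subsection*{From commutators to the pentagon equation}
Modulo products of three elements, the cosmash product becomes a tensor product \(\overline X\otimes\overline Y\otimes M\), where \(\overline X\) is the abelianisation of \(X\) and \(M\) is the space of bilinear operations of the variety. This is the \emph{bilinear product} of Deval, Hartl and Van der Linden~\cite{DHV}. Cosmash associativity gives it an associator, which amounts to an automorphism of \(M\otimes M\) satisfying the pentagon equation. We show that if \(M\) is non-zero and finite-dimensional, such an automorphism is compatible with the exchange of variables only when \(\dim M=1\). This produces a commutative associative multiplication. A second argument, with square-zero extensions, determines which further identities it may satisfy.

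\subsection*{Limitations}
With infinitely many binary operations there are other examples, even operadic ones (Example~\ref{Infinite}). We do not classify the non-homogeneous varieties over a finite field. We do show that the theorem of~\cite{RVV} fails for them: every non-trivial polynomial identity is violated in some cosmash associative variety (Corollary~\ref{No identity}).

\subsection*{Structure of the text}
Section~\ref{S1} fixes the terminology. In Section~\ref{S2} we compute the multilinear operations of a cosmash associative variety and derive two equations, which are solved in Section~\ref{S3}. The classification is completed in Section~\ref{S4}. Sections~\ref{S5} and~\ref{S6} show that its two hypotheses are needed. Section~\ref{S7} collects some questions.

\section{Cosmash products in varieties of algebras:\\ definitions and basic properties}\label{S1}

\subsection{Varieties.}
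Fix a field \(\K\) and a set of operation symbols, each of arity at least two. An \defn{algebra} is a vector space with one multilinear operation for each symbol. A \defn{monomial} is a formal composite of operations applied to variables, and a \defn{polynomial} is a linear combination of monomials. A \defn{variety} is a class of algebras defined by polynomial identities. It is \defn{homogeneous} if the defining polynomials can be chosen homogeneous in each variable, and \defn{operadic} if they can be chosen multilinear. Two varieties are \defn{term equivalent} when they are isomorphic through a functor that preserves the underlying vector spaces.

Coproducts are written \(X+Y\), and \(F(x_1,\dots,x_n)\) denotes a free algebra of the variety at hand. We write \(P(n)\) for its subspace spanned by the monomials in which each \(x_i\) occurs exactly once. The ideal \(X^2\) is the span of all values of operations in \(X\), and \(\overline X=X/X^2\).

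Over a finite field, the free algebras of a homogeneous variety need not be graded. The following weaker property is all we shall use.

\begin{lemma}\label{ML}
In a homogeneous variety, the component of an identity that is multilinear in given variables \(x_1\), \dots, \(x_n\) is again an identity.
\end{lemma}

\begin{proof}
The identities are spanned by the polynomials obtained by inserting \(f(g_1,\dots,g_m)\) at one place in a monomial, where \(f\) is a defining polynomial and the \(g_i\) are arbitrary polynomials. Write \(g_i=\sum_j g_{ij}\) as a sum of scalar multiples of monomials. Decompose \(f(\sum_j y_{1j},\dots,\sum_j y_{mj})\) into components homogeneous in new variables \(y_{ij}\), and then substitute \(g_{ij}\) for \(y_{ij}\).

A component of degree at least two in some \(y_{ij}\) yields only monomials with a repeated variable. Any other component is a full linearisation of \(f\), which is an identity over every field by inclusion and exclusion. After substitution and insertion it is an identity homogeneous in each variable. The multilinear component in question is a sum of such identities.
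\end{proof}

\subsection{Cosmash products.}\label{Cosmash}
Let \(\eps_i\) be the endomorphism of \(X_1+\dots+X_n\) which is zero on \(X_i\) and the identity on the other summands. The \defn{cosmash product} is the ideal
\[
  X_1\cs\dots\cs X_n=\ker\eps_1\cap\dots\cap\ker\eps_n .
\]
The \(\eps_i\) are commuting idempotents, so this ideal is the image of the linear projection \(\prod_i(1-\eps_i)\). It is therefore spanned by the monomials in elements of the \(X_i\) that have at least one entry from each \(X_i\).

The morphism \(\Psi=\Psi_{X,Y,Z}\) is the restriction of \((X\cs Y)+Z\to X+Y+Z\). By symmetry, if it is always invertible, then so is the morphism \(X\cs(Y\cs Z)\to X\cs Y\cs Z\).

\begin{lemma}\label{Iterated}
In a cosmash associative variety, the canonical morphism
\[
  (\cdots((X_1\cs X_2)\cs X_3)\cdots)\cs X_n\to X_1\cs\dots\cs X_n
\]
is an isomorphism for all \(n\geq2\).
\end{lemma}

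\begin{proof}
Let \(n\geq3\) and \(Z=X_3+\dots+X_n\). The isomorphism \(\Psi_{X_1,X_2,Z}\) commutes with the projection \(\prod_{i\geq3}(1-\eps_i)\). So it restricts to an isomorphism between the images, which are \((X_1\cs X_2)\cs X_3\cs\dots\cs X_n\) and \(X_1\cs\dots\cs X_n\). The first is a cosmash product of \(n-1\) algebras, and we conclude by induction.
\end{proof}

\section{The bilinear product and multilinear operations}\label{S2}

In this section \(\V\) is a non-trivial homogeneous variety. Its defining polynomials then have degree at least two. We put \(M=P(2)\), view its elements as bilinear operations on the algebras of \(\V\), and define \(t\colon M\to M\) by \((tm)(x,y)=m(y,x)\).

The first lemma maps the cosmash product to the bilinear product. Its proof uses the two-nilpotent coproduct which is described for operads in~\cite[Section~6]{DHV}.

\begin{lemma}\label{Bilinear}
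For \(X\), \(Y\) in \(\V\) there is a linear map \(X\cs Y\to\overline X\otimes\overline Y\otimes M\) which vanishes on \((X\cs Y)^2\) and sends \(m(x,y)\) to \(\overline x\otimes\overline y\otimes m\).
\end{lemma}

\begin{proof}
On \(W=\overline X\oplus\overline Y\oplus(\overline X\otimes\overline Y\otimes M)\), let each binary operation \(\omega\) act by
\[
  \omega\bigl((a,b,c),(a',b',c')\bigr)=(0,\,0,\,a\otimes b'\otimes\omega+a'\otimes b\otimes t\omega),
\]
and let the other operations be zero. The same formula then holds for every bilinear polynomial in place of \(\omega\). All monomials of degree at least three vanish on \(W\). A defining polynomial of degree two is either \(m(x,y)\) or \(m(x,x)\), for some bilinear polynomial \(m\). In the first case \(m=0\) in \(M\). In the second case \(m+tm=0\) in \(M\), by linearisation. In both cases the polynomial vanishes on \(W\), so \(W\in\V\).

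The evident morphism \(X+Y\to W\) sends \(X\cs Y\) into the last summand, on which all operations are zero. Its restriction is the required map.
\end{proof}

\subsection{Left-normed operations.}
For \(n\geq2\) let \(c_n\colon M^{\otimes(n-1)}\to P(n)\) be given by
\[
  c_n(m_1\otimes\dots\otimes m_{n-1})=m_{n-1}(\cdots m_2(m_1(x_1,x_2),x_3)\cdots,x_n),
\]
and let \(c_1\colon\K\to P(1)\) send \(1\) to \(x_1\).

\begin{proposition}\label{Combs}
If \(\V\) is cosmash associative, then every \(c_n\) is bijective.
\end{proposition}

\begin{proof}
Put \(X_j=F(x_j)\), \(Y_1=X_1\) and \(Y_j=Y_{j-1}\cs X_j\). Lemma~\ref{Iterated} identifies \(Y_n\) with \(X_1\cs\dots\cs X_n\), which contains \(P(n)\).

We have \(\overline{X_j}=\K\). By induction, Lemma~\ref{Bilinear} provides linear maps \(Y_j\to M^{\otimes(j-1)}\) which vanish on \(Y_j^2\) and send \(c_j(w)\) to \(w\). Hence \(c_n\) is injective.

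Let \(R_j\) be the span of the monomials in \(x_1\), \dots, \(x_j\) that contain every one of these variables, and at least one of them twice. We claim that \(Y_j\subseteq\operatorname{im}c_j+R_j\). This is clear for \(j=1\). For \(j>1\), the algebra \(Y_j\) is spanned by monomials with entries from both \(Y_{j-1}\) and \(X_j\). A monomial with three or more entries lies in \(R_j\). One with two entries is a value of a binary operation, and lies in \(\operatorname{im}c_j+R_j\) by induction. This proves the claim.

So each \(f\in P(n)\) equals \(c_n(w)+r\) for some \(w\) and some \(r\in R_n\). By Lemma~\ref{ML}, \(f=c_n(w)\).
\end{proof}

\subsection{The associator.}
Suppose that \(\V\) is cosmash associative. By Proposition~\ref{Combs}, the two maps that send \(a\otimes m\) to \(m(u,a(v,x))\) and to \(a(m(u,v),x)\) are bijections from \(M\otimes M\) to the space of trilinear operations in \(u\), \(v\), \(x\). So there is a unique automorphism \(T\) of \(M\otimes M\) such that
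\begin{equation}\label{DefT}
  m(u,a(v,x))=\sum a'(m'(u,v),x)\qquad\text{when}\qquad T(a\otimes m)=\sum a'\otimes m' .
\end{equation}
We write \(T_{ij}\) for \(T\) acting on the factors \(i\) and \(j\) of \(M^{\otimes3}\). On \(M\otimes M\) we write \(s\) for the flip, \(t_1=t\otimes1\) and \(t_2=1\otimes t\).

\begin{proposition}\label{Equations}
The automorphism \(T\) satisfies
\begin{align}
  T_{23}T_{13}T_{12}&=T_{12}T_{23},\label{Pentagon}\\
  (t_2Tt_2)\,s\,T&=Tt_1.\label{Exchange}
\end{align}
\end{proposition}

\begin{proof}
Let \(a\otimes b\otimes m\) stand for \(m(u,b(v,a(w,x)))\). Rule~\eqref{DefT} rewrites this expression in two ways. Omitting sums and primes, they are
\begin{align*}
  m(u,b(v,a(w,x)))&\xrightarrow{T_{12}}m(u,a(b(v,w),x))\xrightarrow{T_{13}}a(m(u,b(v,w)),x)\\
  &\xrightarrow{T_{23}}a(b(m(u,v),w),x),\\
  m(u,b(v,a(w,x)))&\xrightarrow{T_{23}}b(m(u,v),a(w,x))\xrightarrow{T_{12}}a(b(m(u,v),w),x).
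\end{align*}
Since \(c_4\) is injective, \eqref{Pentagon} follows.

Put \(R=t_2Tt_2\). Applying~\eqref{DefT} to \(tm\) and renaming the variables, we find
\[
  m(a(u,v),x)=\sum a'(m'(u,x),v)\qquad\text{when}\qquad R(a\otimes m)=\sum a'\otimes m' .
\]
Now write \(m(u,a(v,x))\) in the form \(\sum b(n(u,x),v)\). Using~\eqref{DefT} and then the last formula gives \(\sum b\otimes n=RsT(a\otimes m)\). Using \(a(v,x)=(ta)(x,v)\) and then~\eqref{DefT} gives \(\sum b\otimes n=Tt_1(a\otimes m)\). Since \(c_3\) is injective, \eqref{Exchange} follows.
\end{proof}

\section{Rigidity of the pentagon equation}\label{S3}

On its own, equation~\eqref{Pentagon} has many finite-dimensional solutions. They are governed by Hopf algebras, by work of Baaj and Skandalis~\cite{BS}, Davydov~\cite{Davydov} and Militaru~\cite{Militaru}. The subalgebra \(H\) and the character \(\chi\) in the next proof are taken from that theory. Equation~\eqref{Exchange} forces \(H\) to be a full matrix algebra.

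\begin{theorem}\label{Rigidity}
Let \(M\) be a non-zero finite-dimensional vector space. Suppose that automorphisms \(t\) of \(M\) and \(T\) of \(M\otimes M\) satisfy \eqref{Pentagon} and~\eqref{Exchange}. Then \(\dim M=1\), \(T=1\) and \(t=1\).
\end{theorem}

\begin{proof}
Put \(E=\End(M)\). Write \(T=\sum_i h_i\otimes k_i\) in \(E\otimes E\), where the \(h_i\) are linearly independent and so are the \(k_i\). Let \(H\) and \(H'\) be their respective spans. By~\eqref{Pentagon},
\begin{align}
  \sum_{i,j}h_ih_j\otimes k_j\otimes k_i=T_{13}T_{12}&=T_{23}^{-1}T_{12}T_{23}\in H\otimes E\otimes E,\label{Leg}\\
  \sum_{i,j}h_j\otimes h_i\otimes k_ik_j=T_{23}T_{13}&=T_{12}T_{23}T_{12}^{-1}\in E\otimes E\otimes H'.\notag
\end{align}
Hence \(H\) and \(H'\) are closed under multiplication. As \(T\) is invertible and \(M\) is finite-dimensional, both \(1\) and \(T^{-1}\) are polynomials in \(T\) without constant term. So they lie in \(H\otimes H'\), and in particular \(H\) and \(H'\) contain \(1\).

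Since \(1\in H'\), there is a linear form \(\chi\) on \(H\) with \(\sum_i\chi(h_i)k_i=1\). Applying \(\chi\otimes1\otimes1\) to~\eqref{Leg}, we obtain
\[
  \sum_{i,j}\chi(h_ih_j)\,k_j\otimes k_i=T^{-1}T=1\otimes1=\sum_{i,j}\chi(h_i)\chi(h_j)\,k_j\otimes k_i .
\]
Thus \(\chi\) is multiplicative. It is non-zero, hence unital. So \(\chi\otimes1\colon H\otimes E\to E\) is a morphism of unital algebras which sends \(T\) to \(1\).

For \(e\in E\) put \(\Delta(e)=T(1\otimes e)T^{-1}\). This element lies in \(H\otimes E\), and \((\chi\otimes1)\Delta(e)=e\). The element \(R=t_2Tt_2\) and its inverse lie in \(H\otimes E\) as well. By~\eqref{Exchange} we have \(Rs=Tt_1T^{-1}\), which commutes with \(\Delta(e)\) because \(t_1\) commutes with \(1\otimes e\). Therefore
\[
  s\Delta(e)s=R^{-1}\Delta(e)R\in H\otimes E .
\]
This says that \(\Delta(e)\in E\otimes H\). So \(\Delta(e)\in H\otimes H\), and \(e=(\chi\otimes1)\Delta(e)\) lies in \(H\).

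We conclude that \(H=E\). Then \(\chi\) is a unital algebra morphism from \(\End(M)\) to \(\K\), which is possible only when \(\dim M=1\). Now \(T\) and \(t\) are non-zero scalars and \(s=1\). Equation~\eqref{Pentagon} gives \(T=1\), after which~\eqref{Exchange} gives \(t=1\).
\end{proof}

\begin{corollary}\label{Commutative}
A cosmash associative homogeneous variety \(\V\) with finitely many binary operations is term equivalent to a subvariety of \(\CA\) defined by a set of monomials.
\end{corollary}

\begin{proof}
We may assume that \(\V\) is non-trivial. The space \(M\) is spanned by the binary operations and their opposites, so it is finite-dimensional. If \(M=0\), then all operations vanish by Proposition~\ref{Combs}, and \(\V\) is term equivalent to \(\Zq_1\).

Otherwise Theorem~\ref{Rigidity} applies. Let \(xy=\mu(x,y)\) be a basis vector of \(M\). This multiplication is commutative since \(t=1\), and associative since \(T=1\). By Proposition~\ref{Combs}, each operation \(\omega\) satisfies
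\begin{equation}\label{Translation}
  \omega(x_1,\dots,x_n)=\lambda_\omega\,x_1\cdots x_n
\end{equation}
for a scalar \(\lambda_\omega\). These formulae translate every homogeneous polynomial into a scalar multiple of a commutative monomial. They translate a polynomial representing \(\mu\) into \(xy\), because \(\mu\neq0\). Let \(\V'\subseteq\CA\) be defined by the translations of the defining polynomials of \(\V\). Then \(X\mapsto(X,\mu)\) is an isomorphism \(\V\to\V'\), with inverse given by~\eqref{Translation}.
\end{proof}

\section{The classification}\label{S4}

It remains to decide which sets of monomials can occur. For a commutative associative algebra \(X\), we write \(X^+=\K\oplus X\) for the algebra obtained by adjoining a unit.

\subsection{The ideal of derivatives.}\label{Derivatives}
Let \(\V\subseteq\CA\) be defined by monomials of degree at least two. For \(X\in\V\), let \(D(X)\) be the ideal generated by all values in \(X\) of the partial derivatives \(\partial_if\) of the defining monomials \(f\). A morphism \(X\to Y\) sends \(D(X)\) into \(D(Y)\). We need two properties of this ideal.
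\begin{enumerate}
\item[(D1)] If \(B\) is an \(X^+/D(X)\)-module, then the split extension \(X\ltimes B\) with \(B^2=0\) belongs to \(\V\). Indeed,
\[
  f(a_1+b_1,\dots,a_m+b_m)=f(a_1,\dots,a_m)+\sum_i\partial_if(a_1,\dots,a_m)\,b_i=0 .
\]
\item[(D2)] If \(a\in D(X)\), then \(az\in z^2(X+F(z))^+\) in \(X+F(z)\). Indeed, the elements \(a\) with this property form an ideal. Expanding \(f(a_1,\dots,a_i+z,\dots,a_m)=0\) shows that it contains \(\partial_if(a_1,\dots,a_m)\).
\end{enumerate}

\begin{lemma}\label{Key}
Suppose that \(\V\) is as in~\ref{Derivatives} and is cosmash associative. Let \(X\), \(Y\in\V\), and let \(a=\sum_ix_iy_i\) with \(x_i\in X\) and \(y_i\in Y\). If \(a\in D(X+Y)\), then
\begin{enumerate}
\item[(a)] \(a\in D(X\cs Y)\);
\item[(b)] \(\sum_ix_i\otimes y_i\) vanishes in \((X/D(X))\otimes(Y/D(Y))\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(Z=F(z)\) and \(A=X\cs Y\). By (D2), in \(X+Y+Z\) we have
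\begin{equation}\label{Relation}
  az=\sum_{j\geq2}a_jz^j
\end{equation}
for finitely many \(a_j\in(X+Y)^+\). After applying \((1-\eps_X)(1-\eps_Y)\), we may assume that all \(a_j\) lie in \(A\). Each is then a sum of products \(xy\) with \(x\in X\) and \(y\in Y\).

(a) Since \(\Psi\) is injective, \eqref{Relation} holds in \(A\cs Z\subseteq A+Z\). By (D1) there is a morphism \(A+Z\to A\ltimes(A^+/D(A))\) which is the identity on \(A\) and sends \(z\) to the element \(1\) of the module. It sends \(z^2\) to zero and \(az\) to the class of \(a\). So this class vanishes.

(b) Bracket the terms of~\eqref{Relation} as \(x(yz^j)\). The relation then holds in \(X\cs(Y\cs Z)\), again by injectivity. Put \(B=Y^+/D(Y)\), with zero multiplication. As in (a), there is a morphism \(Y\cs Z\to B\) which sends \(yz\) to the class of \(y\), and \(yz^j\) to zero for \(j\geq2\). Composing it with \(b\mapsto1\otimes b\) and using (D1), we obtain a morphism
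\[
  X+(Y\cs Z)\to X\ltimes\bigl((X^+/D(X))\otimes B\bigr).
\]
It sends the left side of~\eqref{Relation} to the class of \(\sum_ix_i\otimes y_i\), and the right side to zero.
\end{proof}

\begin{proposition}\label{Necessary}
A cosmash associative subvariety \(\V\) of \(\CA\) defined by monomials is \(\CA\), or \(\Nq_q\) or \(\Zq_q\) for an admissible \(q\).
\end{proposition}

\begin{proof}
Assume that \(\V\) is none of \(\Nq_1\), \(\Zq_1\) and \(\CA\). Identifying the variables in a defining monomial shows that \(x\) is nilpotent in \(F(x)\). Let \(q\geq1\) be least with \(x^q\in D(F(x))\). A polynomial in \(x\) with non-zero constant term is invertible in \(F(x)^+\). Hence \(x\), \dots, \(x^{q-1}\) are linearly independent modulo \(D(F(x))\).

If \(q=1\), then \(xz\in z^2F(x,z)^+\) by (D2), so that \(xz=0\) by Lemma~\ref{ML}. We excluded this, so \(q>1\). The ideal \(D(F(x,y))\) contains
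\[
  (x+y)^q-x^q-y^q=\sum_{0<i<q}\binom qi x^iy^{q-i}.
\]
By Lemma~\ref{Key}(b), all these binomial coefficients vanish in \(\K\). So \(\K\) has prime characteristic and \(q\) is a power of it.

Suppose that a monomial \(x_1^{e_1}\cdots x_m^{e_m}\), with all \(e_i\geq1\), lies in \(D(F(x_1,\dots,x_m))\). We claim that some \(e_i\) is at least \(q\). For \(m=1\) this is the choice of \(q\). For \(m>1\), Lemma~\ref{Key}(b) shows that \(x_1^{e_1}\in D(F(x_1))\) or \(x_2^{e_2}\cdots x_m^{e_m}\in D(F(x_2,\dots,x_m))\), and the claim follows by induction. It applies to the defining monomials, which are zero, and to their non-zero partial derivatives. Consequently:
\begin{enumerate}
\item[(i)] every defining monomial has an exponent at least \(q\);
\item[(ii)] for \(A\in\V\), the ideal \(D(A)\) is contained in the ideal generated by the \(q\)-th powers.
\end{enumerate}

Now take \(A=F(x)\cs F(y)=xyF(x,y)^+\). By Lemma~\ref{Key}(a) we have \(x^qy\in D(A)\). By (ii), there is an \(h\in F(x,y)^+\) with
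\[
  x^qy=x^qy^qh=x^qy\cdot y^{q-1}h .
\]
The element \(y^{q-1}h\) is nilpotent because \(q>1\). Hence \(x^qy=0\), and \(\V\subseteq\Zq_q\).

In \(\Zq_q\), every monomial with an exponent at least \(q\) vanishes, except for the \(q\)-th power of a variable. By (i), it follows that \(\V=\Nq_q\) if this power is a defining monomial, and that \(\V=\Zq_q\) otherwise.
\end{proof}

The converse is a direct calculation. The case of \(\CA\) is in~\cite{CJ}, and \(\Nq_p\) is among the varieties considered in~\cite{RVV}.

\begin{proposition}\label{Sufficient}
The varieties in Table~\ref{Table} are cosmash associative and pairwise distinct, and their cosmash products are as stated there.
\end{proposition}

\begin{proof}
For \(X\in\Zq_q\) put \(X'=X/X^{[q]}\). Given \(X\), \(Y\in\Zq_q\), consider the quotient
\[
  S=X\oplus Y\oplus(X'\otimes Y')
\]
of their coproduct in \(\CA\). Any morphism from that coproduct to an algebra of \(\Zq_q\) factors through \(S\). The \(q\)-th power map is additive, so \((x+y+w)^q=x^q+y^q\) for \(w\in X'\otimes Y'\). This element annihilates \(S\). Hence \(S\in\Zq_q\), and \(S\) is the coproduct \(X+Y\) in \(\Zq_q\).

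It follows that \(X\cs Y=X'\otimes Y'\), that \((X\cs Y)'=X\cs Y\), and that \((X+Y)'=X'\oplus Y'\oplus(X'\otimes Y')\). Therefore \((X\cs Y)\cs Z\) and \(X\cs Y\cs Z\) are both \(X'\otimes Y'\otimes Z'\), and \(\Psi\) is the identity. For \(\Nq_q\) and \(\CA\) the same calculation applies with \(X'=X\).

Finally, the augmentation ideal of \(\K[x]/(x^{q+1})\) lies in \(\Zq_q\) but not in \(\Nq_q\). In characteristic \(p\) we have \(\Zq_q\subseteq\Nq_{pq}\), and the augmentation ideal of \(\K[x,y]/(x^{pq},y^{pq})\) shows that this inclusion is strict. None of these varieties is \(\CA\).
\end{proof}

Corollary~\ref{Commutative} and Propositions~\ref{Necessary} and~\ref{Sufficient} together give:

\begin{theorem}[Classification Theorem]\label{Main}
Let \(\V\) be a variety of algebras over a field \(\K\), with multilinear operations of arity at least two, of which finitely many are binary. Suppose that \(\K\) is infinite or, more generally, that \(\V\) is homogeneous. Then \(\V\) is cosmash associative if and only if it is term equivalent to \(\CA\), or to \(\Nq_q\) or \(\Zq_q\) for an admissible \(q\).\qed
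\end{theorem}

When the only operation is one binary multiplication, \eqref{Translation} shows that it is a scalar multiple of \(\mu\). In that case \(\V\) is \emph{equal} to a variety in the list.

\section{Infinitely many multiplications}\label{S5}

For operadic varieties, Proposition~\ref{Combs} has a converse which needs no finiteness assumption.

\begin{proposition}\label{Criterion}
A non-trivial operadic variety is cosmash associative if and only if every \(c_n\) is bijective.
\end{proposition}

\begin{proof}
Suppose that every \(c_n\) is bijective. Substituting a left-normed operation for the first variable of another gives a left-normed operation. So the substitution map \(P(a)\otimes P(b)\to P(a+b-1)\) is bijective, and by symmetry this holds for any choice of variable. Hence
\[
  P(a)\otimes P(b)\otimes M\to P(a+b)\colon f\otimes g\otimes m\mapsto m(f,g)
\]
is a bijection, equivariant for the product \(\mathfrak S_a\times\mathfrak S_b\) of symmetric groups.

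The free algebra on a vector space \(U\) is \(\bigoplus_nP(n)\otimes_{\mathfrak S_n}U^{\otimes n}\). It follows that the natural map
\[
  X\otimes Y\otimes M\to X\cs Y\colon x\otimes y\otimes m\mapsto m(x,y)
\]
is bijective for free \(X\) and \(Y\). Reflexive coequalisers of algebras are computed on the underlying vector spaces. Both sides preserve them, the right side because it is a natural linear summand of \(X+Y\). Every algebra is a reflexive coequaliser of free ones, so the map is always bijective.

Thus \((X+Y)\cs Z=(X+Y)\otimes Z\otimes M\). Taking the image of \((1-\eps_X)(1-\eps_Y)\), we find \(X\cs Y\cs Z=(X\cs Y)\otimes Z\otimes M=(X\cs Y)\cs Z\), and this identification is~\(\Psi\).
\end{proof}

\begin{example}\label{Infinite}
In commutative associative algebras with an endomorphism \(\sigma\), consider the operations
\[
  \sigma^{a_1}(x_1)\cdots\sigma^{a_n}(x_n)\qquad\text{with \(a_i\in\mathbb N\) and \(\min_i a_i=0\).}
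\]
They are linearly independent and closed under substitution, and the only unary one is the identity. So they form a basis of an operad, a suboperad of the one associated with the monoid \(\mathbb N\) in~\cite{Giraudo}.

Substituting \((b_1,\dots,b_m)\) at position \(i\) replaces \(a_i\) by the block \((a_i+b_1,\dots,a_i+b_m)\). We recover \(a_i\) as the minimum of this block, so substitution is a bijection on bases. By Proposition~\ref{Criterion}, the algebras over this operad form a cosmash associative variety. Its space \(M\) is infinite-dimensional, and its operation \(x\sigma(y)\) is neither commutative nor associative.
\end{example}

\section{Finite fields}\label{S6}

In this section \(\K\) is finite and algebras have one bilinear multiplication. A \defn{finite division algebra} is a non-zero finite algebra without zero divisors. It need not be associative or have a unit. We study its variety through the morphisms into it, as in the duality theory of quasi-primal algebras~\cite{KW}.

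\begin{theorem}\label{Division}
The variety \(\V\) generated by a finite division algebra \(A\) is cosmash associative.
\end{theorem}

\begin{proof}
In a non-zero subalgebra of \(A\), multiplication by a non-zero element is bijective. So these subalgebras are simple, and every ideal in a finite product of them is the product of some of the factors. A subalgebra of a finite power of \(A\) is isomorphic to such a product. This follows by induction: the kernel of the map that forgets the last coordinate is an ideal in the image of the last projection, so it is zero or all of that image. Every finitely generated algebra of \(\V\) is a quotient of a subalgebra of a finite power of \(A\). Hence it is a finite product of non-zero subalgebras of \(A\).

Cosmash products preserve directed colimits, so it suffices to show that \(\Psi_{X,Y,Z}\) is invertible for finite \(X\), \(Y\) and \(Z\). All algebras below are then finite.

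An ideal \(I\) of a finite algebra \(B\in\V\) is a direct factor, say \(B=I\times J\). A morphism \(B\to A\) that is non-zero on \(I\) vanishes on \(J\), because \(IJ=0\). So each non-zero morphism \(I\to A\) extends uniquely to \(B\), and the extension has the same image.

A morphism \((f,g)\colon X+Y\to A\) is non-zero on \(X\cs Y\) exactly when both \(f\) and \(g\) are non-zero, since \(A\) has no zero divisors. So the non-zero morphisms \(X\cs Y\to A\) correspond to the pairs of non-zero morphisms \(f\), \(g\). The image of such a morphism is the subalgebra generated by \(f(X)\) and \(g(Y)\).

Put \(S=(X\cs Y)\cs Z\) and \(U=X\cs Y\cs Z\). By the same reasoning, the non-zero morphisms to \(A\) from either algebra correspond to the triples of non-zero morphisms from \(X\), \(Y\) and \(Z\). In both cases the image is generated by the three images. Thus composition with \(\Psi\) is a bijection
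\[
  \Hom(U,A)\to\Hom(S,A)
\]
which preserves images. Morphisms to \(A\) separate the elements of \(S\), so \(\Psi\) is injective.

Write \(U=\prod_iU_i\) with \(0\neq U_i\leq A\) and with projections \(\pi_i\). Each \(\pi_i\Psi\) maps \(S\) onto \(U_i\). If \(\pi_i\Psi\) and \(\pi_j\Psi\) have the same kernel, then \(\alpha\pi_i\Psi=\pi_j\Psi\) for an isomorphism \(\alpha\colon U_i\to U_j\). This gives \(\alpha\pi_i=\pi_j\), so \(i=j\). Hence, up to isomorphism, the maps \(\pi_i\Psi\) are the projections of \(S\) onto distinct simple factors. It follows that \(\Psi\) is surjective.
\end{proof}

For \(A=\K=\mathbb F_2\) we obtain Boolean rings. Isotopes of finite fields, in the sense of Albert~\cite{Albert}, provide many more examples.

\begin{corollary}\label{No identity}
Over a finite field, no non-zero polynomial is an identity of all cosmash associative varieties. In particular, cosmash associativity implies neither commutativity nor associativity.
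\end{corollary}

\begin{proof}
Let \(f\) be a non-zero polynomial. List without repetition, as \(w_1\), \dots, \(w_r\), the monomials of \(f\) and all their submonomials. Let \(L=\K(\theta)\) be a finite field extension of degree greater than \(r+r^2\). Put \(v_k=\theta^k\) if \(w_k\) is a variable, and \(v_k=\theta^{i+rj}\) if \(w_k=w_iw_j\). These exponents are distinct and at most \(r+r^2\), so the \(v_k\) are linearly independent.

Choose \(\K\)-linear automorphisms \(\alpha\) and \(\beta\) of \(L\) with \(\alpha(v_i)=\theta^i\) and \(\beta(v_j)=\theta^{rj}\) for all \(i\) and \(j\). The multiplication \(x*y=\alpha(x)\beta(y)\) makes \(L\) a finite division algebra. Assign to each variable \(w_k\) the value \(v_k\). By induction, every monomial \(w_k\) then takes the value \(v_k\). So \(f\) takes a non-zero value. By Theorem~\ref{Division}, the variety generated by \((L,*)\) is cosmash associative.
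\end{proof}

\section{Further questions and remarks}\label{S7}

\subsection{Varieties generated by nilpotent algebras}
The varieties of Theorem~\ref{Division} contain no non-zero nilpotent algebra. Suppose that a cosmash associative variety over a finite field has finitely many binary operations and is generated by its nilpotent members. Is it term equivalent to a variety in Table~\ref{Table}?

\subsection{Other base rings}
Over \(\mathbb Z\), identities may involve torsion, as in \(2xy=0\). Which varieties of rings are cosmash associative?

\subsection{Infinite-dimensional solutions}
Example~\ref{Infinite} gives an infinite-dimensional solution of \eqref{Pentagon} and~\eqref{Exchange}. We do not know a description of all such solutions.

\end{document}
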